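# Good lattice rules in sublinear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dick, Kritzer, Leobacher and Pillichshammer showed that fast decay of the weights lowers the cost of constructing a good $N$-point lattice rule for a weighted Korobov space. Their algorithm and its successors need at least order $N$ operations. For smoothness $\alpha$ and weights $j^{-a}$ with $a\ge\alpha$, we give a deterministic construction of near-optimal rules in $N^{\alpha/(a-1)+o(1)}$ bit operations, uniformly in the dimension. This exponent is optimal for algorithms that list the nonzero components of the generating vector. We also sharpen their error bound and characterize the admissible reduction indices. Finally, we give a closed formula for a generating vector that is near-optimal in every fixed dimension.

## 1. Setting and known results

Fix a prime $b$, on which all constants may depend, and let $N=b^m$ with $m\ge1$. Write $[s]=\{1,\dots,s\}$ and $\mathbb Z_*=\mathbb Z\setminus\{0\}$. For $z\in\mathbb Z^s$, a modulus $q$, a nonempty $u\subseteq[s]$ and $p>1$, put

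$$
S_p(u,q)=\sum_{\substack{h\in\mathbb Z_*^u\\ h\cdot z_u\equiv0\ (q)}}\ \prod_{j\in u}|h_j|^{-p}.
$$

In the Korobov space with smoothness $\alpha>1$ and weights $\gamma_u>0$, the $q$-point lattice rule generated by $z$ has squared worst-case error

$$
e_q^2(z)=\sum_{\emptyset\ne u\subseteq[s]}\gamma_uS_\alpha(u,q).
$$

Always $e_N^2\ge2\gamma_{\{1\}}N^{-\alpha}$. We call a family of rules *near-optimal* if $e_N^2=O(N^{-\alpha+\varepsilon})$ for every $\varepsilon>0$. Product weights are those of the form $\gamma_u=\prod_{j\in u}\gamma_j$. We use the inequality $(\sum x_i)^{1/\sigma}\le\sum x_i^{1/\sigma}$, valid for $x_i\ge0$ and $\sigma\ge1$, without comment.

The component-by-component (CBC) construction gives near-optimal rules (Kuo [2], Dick [3]). For product weights it takes $O(sN\log N)$ operations (Nuyens and Cools [4]).

The *reduced* CBC construction of [1] fixes integers $0\le w_1\le w_2\le\cdots$ and puts $M_j=b^{\max(0,m-w_j)}$. It sets $z_1=b^{w_1}$. It then takes $z_j=b^{w_j}y$, where the unit $y$ modulo $M_j$ minimizes the error in dimension $j$. The main theorem of [1] states that, for $1\le\sigma<\alpha$,

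$$
e_N^2(z)\le\Big(\sum_{j=1}^sE_j\Big)^\sigma,\qquad
E_j=\frac2{M_j}\sum_{\max u=j}\gamma_u^{1/\sigma}\big(2\zeta(\alpha/\sigma)\big)^{|u|}.\tag{1}
$$

For product weights this gives $e_N^2=O(N^{-\sigma})$, uniformly in $s$, provided

$$
\sum_j\gamma_j^{1/\sigma}b^{w_j}<\infty.\tag{2}
$$

The cost is $O\big(N\log N+\sum_{j\le s,\,w_j<m}(N+M_j\log M_j)\big)$, which is bounded independently of $s$ if $w_j\to\infty$.

Later work includes reduced successive coordinate search [5], digit-by-digit constructions [6, 7], and faster implementations; see the monograph [8]. All these algorithms need at least order $N$ operations, however fast the weights decay. I know of no earlier deterministic near-optimal construction with sublinear cost, even for $s=3$.

Random generating vectors are cheap, but they are good only with some probability [9]. The classical explicit vectors of Hua and Wang [10] and of Zinterhof [11] have proven rates that fall short by a power of $N$ when $s\ge3$. The lack of explicit good vectors for $s\ge3$ is recorded in [1, 5, 7, 12].

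## 2. New results

Running times count bit operations on a random access machine. Put $J_u=\prod_{j\in u}j$. We consider weights satisfying

$$
\gamma_u\le A^{|u|}J_u^{-a}\qquad\text{for some }A>0,\ a>1.\tag{3}
$$

This holds for all nonincreasing product weights with $\sum_j\gamma_j^{1/a}<\infty$.

**Theorem 1 (optimal construction cost).**

**(a)** There is a deterministic algorithm which, given positive integers $m,T$ and $\min(s,T)$, computes $z_1,\dots,z_{\min(s,T)}$ coprime to $b$ in time $O_\varepsilon(T^{1+\varepsilon}N^\varepsilon)$ for every $\varepsilon>0$. Choose the remaining components arbitrarily, for example zero. Then for all $\alpha>1$, all weights satisfying (3), and all $1\le\sigma<\min(\alpha,a)$,

$$
e_{b^t}^2(z)\le C\,T^\varepsilon\big(b^{-\sigma t}+T^{1-a}\big)\qquad(1\le t\le m),
$$

where $C$ depends only on $b,\alpha,A,a,\sigma,\varepsilon$.

**(b)** Under (3), for $0<\kappa\le\min(\alpha,a)$, one obtains $e_N^2\le N^{-\kappa+o(1)}$ in time

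$$
N^{\kappa/(a-1)+o(1)},
$$

both uniformly in $s$. For $\gamma_j=j^{-a}$, no algorithm that lists the nonzero components achieves this with a smaller exponent in the running time.

**(c)** For fixed $s$, a vector that is near-optimal for all $\alpha$ and all weights can be computed in time polynomial in $\log N$.

Near-optimal rules can therefore be constructed in sublinear time whenever $a>\alpha+1$. For $\alpha=2$ and $\gamma_j=j^{-5}$ the cost is $N^{1/2+o(1)}$. For geometrically decaying weights it is $O(N^\varepsilon)$ for any prescribed $\varepsilon>0$. The algorithm needs neither $\alpha$ nor the weights, except through the choice of $T$. Section 5 extends it to reduced vectors and to more general weights.

**Theorem 2 (sharp bound for the reduced CBC construction).** For arbitrary weights and $1\le\sigma<\alpha$, the reduced CBC vector satisfies

$$
e_N^2(z)\le\sum_{j=1}^sE_j^\sigma.\tag{4}
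$$

For product weights with $\sum_j\gamma_j^{1/\sigma}<\infty$, and for $0<\kappa<\sigma$,

$$
\sup_se_N^2(z)=O(N^{-\kappa})
\quad\Longleftrightarrow\quad
\sum_{j:\,w_j\ge k}\gamma_j=O(b^{-\kappa k}).\tag{5}
$$

The condition on the right is necessary for every construction with $b^{w_j}\mid z_j$.

The bound (4) is strictly smaller than (1) when $s\ge2$ and $\sigma>1$. For $\gamma_j=j^{-a}$ with $a\ge\alpha$, and $w_j=\lfloor c\log_bj\rfloor$ with $c>0$, the sum in (5) has order $b^{-k(a-1)/c}$. So the rules are near-optimal uniformly in $s$ exactly when $c\le(a-1)/\alpha$, whereas (2) allows only $c\le a/\alpha-1$.

The numerical example of [1] has $\alpha=2$, $a=3$, $c=3/2$. There (1) gives $e_N=O(N^{-3/5+\varepsilon})$. Theorem 2 and the lower bound in its proof give the exact order $\sup_se_N\asymp N^{-2/3}$.

**Theorem 3 (a closed formula).** Let $n=\lceil\sqrt m\rceil$ and

$$
g\equiv\sum_{i=0}^{n-1}\frac{b^{(n+1)i}}{i!}\pmod N,\qquad z=(1,g,\dots,g^{s-1}).
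$$

(In lowest terms, each summand has denominator coprime to $b$.) Then the Zaremba index satisfies

$$
\rho:=\min_{\substack{0\ne h\in\mathbb Z^s\\h\cdot z\equiv0\ (N)}}\ \prod_j\max(1,|h_j|)\ \ge\ N\big(b^5(n+s)\big)^{-sn}.
$$

For each fixed $s$, these rules are near-optimal for all $\alpha$ and all weights.

**Scope.** Theorems 1 and 3 are asymptotic and their constants are large; I make no claim about practical running times. The optimality in Theorem 1 concerns bounds uniform in $s$, and does not exclude shorter implicit descriptions of $z$. Theorem 3 gives $\rho\ge N^{1-o(1)}$ for fixed $s$. It does not reach Zaremba's existence bound $\rho\gg N/(\log N)^{s-1}$.

**Method and credit.** We choose $z$ one digit at a time, as Korobov did (see [6]) and as in [13]. We discard coordinate sets of small weight, as in [14]. The new ingredient is a potential that can be evaluated exactly without visiting all nodes. It is a weighted sum over boxes of frequencies. For a small box we list the frequencies in the dual lattice. For a large box we use Poisson summation and list the nodes near the origin. The potential bounds the total length of these lists, so it controls its own evaluation cost.

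## 3. Two lattice lemmas

A *box* is an open axis-parallel box centred at the origin. All lattices have full rank. We use one external algorithmic result.

**Theorem (Micciancio and Voulgaris [15]).** Given a rational lattice basis in $\mathbb R^d$ and a rational target, a lattice vector closest to the target in Euclidean norm can be found deterministically in time $2^{O(d)}$ times a polynomial in the input length.

Part (b) of the next lemma is a special case of the enumeration results of [16]. We include a proof.

**Lemma 4.** Let $\Lambda\subset\mathbb R^d$ be a lattice and $B$ a box.

(a) Each translate of $\overline B$ contains at most $3^d\#(\Lambda\cap B)$ points of $\Lambda$. Hence stretching the sides of $B$ by positive integers $q_j$ multiplies $\#(\Lambda\cap B)$ by at most $3^d\prod_jq_j$.

(b) For rational input of length $\ell$, the set $\Lambda\cap B$ can be listed in time $2^{O(d)}\ell^{O(1)}\#(\Lambda\cap B)$.

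*Proof.* (a) Cut the translate into $3^d$ congruent parts by trisecting each side. The difference of two points in the same part lies in $B$.

(b) Rescale the coordinates so that $\Lambda\subseteq\mathbb Z^d$ and $B=(-R,R)^d$. Let $D\supseteq B$ be the closed ball of radius $R\sqrt d$ about $0$. In a tiling by translates of $\overline B$, the tiles meeting $D$ lie in the ball of radius $3R\sqrt d$. That ball has volume at most $(3R)^d(2\pi e)^{d/2}\le7^d(2R)^d$. By (a), $\#(\Lambda\cap D)\le21^d\#(\Lambda\cap B)$.

For $i=0,1,\dots$, keep the list of cosets of $2^i\Lambda$ in $\Lambda$ that meet $D$, each with a shortest representative. Each coset splits into $2^d$ cosets of $2^{i+1}\Lambda$, and one closest vector computation tests each of these. No list has more than $\#(\Lambda\cap D)$ entries. Once $2^i>2R\sqrt d$, each coset has at most one point in $D$, so the representatives are exactly $\Lambda\cap D$. Discard those outside $B$. ∎

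For $k\in\mathbb N_0^d$ put $|k|=\sum_jk_j$ and

$$
B_k=\prod_j\Big(-\frac{b^{k_j}}2,\frac{b^{k_j}}2\Big),\qquad
K_k(h)=\prod_j\psi(h_j/b^{k_j}),\qquad
\psi(x)=\Big(\frac{\sin\pi x}{\pi x}\Big)^2.
$$

The box $B_k$ contains at most $b^{|k|}$ integer points. Since $4/\pi^2>1/3$, we have $K_k\ge3^{-d}\mathbf 1_{B_k}$.

For $h\in\mathbb Z_*^d$, the least $k$ with $h\in B_k$ has $k_j\ge1$ and $|h_j|\ge b^{k_j}/(2b)$. So every lattice $\Lambda\subseteq\mathbb Z^d$ satisfies

$$
\sum_{h\in\Lambda\cap\mathbb Z_*^d}\prod_j|h_j|^{-p}
\le(2b)^{pd}\sum_{k\in\mathbb N^d}b^{-p|k|}\big(\#(\Lambda\cap B_k)-1\big).\tag{6}
$$

**Lemma 5.** Let $\Lambda\subseteq\mathbb Z^d$ have index $\Delta$ and dual lattice $\Lambda^*$. Then

$$
\sum_{h\in\Lambda}K_k(h)=\frac{b^{|k|}}\Delta\sum_{x\in\Lambda^*}\prod_j\big(1-b^{k_j}|x_j|\big)_+ .\tag{7}
$$

The nonzero terms on the right are indexed by $\Lambda^*\cap B_k^*$, where $B_k^*=\prod_j(-b^{-k_j},b^{-k_j})$, and

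$$
\#(\Lambda^*\cap B_k^*)\le72^d\,\Delta\,b^{-|k|}\,\#(\Lambda\cap B_k).\tag{8}
$$

*Proof.* The 1-periodization of $H(1-H|x|)_+$ has the summable Fourier coefficients $\psi(h/H)$. Take the product over the coordinates with $H=b^{k_j}$, and average over the group $\Lambda^*/\mathbb Z^d$ of order $\Delta$. This gives (7).

The suprema of $\psi$ on the intervals $[i-\frac12,i+\frac12]$, $i\in\mathbb Z$, sum to at most $1+2\pi^{-2}\sum_{i\ge1}(i-\frac12)^{-2}=2$. By Lemma 4(a), the left side of (7) is therefore at most $6^d\#(\Lambda\cap B_k)$.

On $\frac12B_k^*$ the product on the right side of (7) is at least $2^{-d}$. Also $\#(\Lambda^*\cap B_k^*)\le6^d\#(\Lambda^*\cap\frac12B_k^*)$ by Lemma 4(a). Together these give (8). ∎

Taking $\Lambda=\mathbb Z^d$ in (7) gives $\sum_{h\in\mathbb Z^d}K_k(h)=b^{|k|}$.

## 4. The construction

**Proposition 6.** Let $\mathcal U$ be a nonempty family of nonempty subsets of $[s]$, each of size at most $r$. Let $\omega_u$, $u\in\mathcal U$, be positive integers with sum $W$. From these data and $m$, one can deterministically compute integers $z_j\equiv1\pmod b$, for $j\in\bigcup\mathcal U$, such that

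$$
\sum_{u\in\mathcal U}\omega_uD_p^{-|u|}S_p(u,b^t)\le Wb^{-t}\qquad(p>1,\ 1\le t\le m).\tag{9}
$$

Here $D_p\ge1$ depends only on $b$ and $p$. The running time is at most

$$
W\,(2+m/r)^{Cr}\log^C(4sW),\qquad C=C(b).\tag{10}
$$

*Proof.* When a set $u$ is under discussion, write $d=|u|$ and let $k$ range over $\mathbb N_0^u$.

**Step 1: the potential.** At stage $t$ the vector $z$ has been fixed modulo $b^t$. At stage $1$ it is $(1,\dots,1)$. Put

$$
L_t=L_t(u)=\{h\in\mathbb Z^u:h\cdot z_u\equiv0\ (b^t)\},\qquad L_t'=L_t\setminus b\mathbb Z^u.
$$

The lattice $L_t$ has index $b^t$ and is unaffected by later digits. Define

$$
f_{k,t}=\begin{cases}K_k,&t\le|k|,\\ 3^{-d}\mathbf 1_{B_k},&t>|k|,\end{cases}
\qquad
\mu(k)=\prod_{j\in u}\frac1{(k_j+1)(k_j+2)}.
$$

Then $3^{-d}\mathbf 1_{B_k}\le f_{k,t+1}\le f_{k,t}\le K_k$ and $\sum_k\mu(k)=1$. Set

$$
X_t(u,k)=b^{t-|k|}\sum_{h\in L_t'}f_{k,t}(h),\qquad
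Y_t(u)=\sum_{|k|\le m}\mu(k)X_t(u,k),\qquad
\Phi_t=\sum_{u\in\mathcal U}\omega_uY_t(u).
$$

Since $\sum_{h\in\mathbb Z^u}K_k(h)=b^{|k|}$, we have $X_1\le b$ and $\Phi_1\le bW$.

**Step 2: choosing the next digits.** For $t<m$, replace $z$ by $z+b^ty$, where the digits $y_j\in\{0,\dots,b-1\}$ are for the moment independent and uniform. Then $L_{t+1}'\subseteq L_t'$. A vector $h\in L_t'$ belongs to $L_{t+1}'$ exactly when

$$
h\cdot y_u\equiv-\,h\cdot z_u/b^t\pmod b.
$$

Since $h\not\equiv0\pmod b$, this has probability $1/b$. Hence $\mathbb E X_{t+1}(u,k)\le X_t(u,k)$ and $\mathbb E\Phi_{t+1}\le\Phi_t$.

The number $Y_{t+1}(u)$ depends only on $y_u$. The algorithm tabulates its $b^d$ possible values for every $u\in\mathcal U$. It then fixes the digits $y_j$ in turn, each time minimizing the conditional expectation of $\Phi_{t+1}$. Fixing $y_j$ involves only the tables with $j\in u$, so each table is scanned $O(r)$ times. We obtain

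$$
\Phi_t\le bW\qquad(1\le t\le m).\tag{11}
$$

**Step 3: counting points in boxes.** Put $Y_i(u)=1$ for $i\le0$, and

$$
Z_t(u)=1+\sum_{v\ge0}\frac{Y_{t-v}(u)}{(v+1)(v+2)}.
$$

By (11),

$$
\sum_{u\in\mathcal U}\omega_uZ_t(u)\le(b+1)W.\tag{12}
$$

We claim that for every $k$ and $1\le t\le m$,

$$
\#(L_t\cap B_k)\le1+9^d\mu(k)^{-2}b^{|k|-t}Z_t(u).\tag{13}
$$

First let $|k|\le m$. Write a nonzero $h\in L_t\cap B_k$ as $b^vh'$ with $h'\in\mathbb Z^u\setminus b\mathbb Z^u$. Then $v<\max_jk_j$, and $h'\in B_{k'}$ with $k_j'=\max(k_j-v,0)$. In particular,

$$
|k'|\le|k|-v,\qquad\mu(k')\ge\mu(k),\qquad(v+1)(v+2)\le\mu(k)^{-1}.
$$

If $v<t$, then $h'\in L_{t-v}'$. The number of such $h'$ is at most

$$
3^db^{|k'|-t+v}X_{t-v}(u,k')\le3^db^{|k|-t}\mu(k)^{-1}Y_{t-v}(u).
$$

If $v\ge t$, the bound on the right still holds, because there are at most $b^{|k'|}\le b^{|k|-t}$ choices of $h'$. Summing over $v<\max_j k_j$ gives

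$$
\#(L_t\cap B_k)\le1+3^d\mu(k)^{-2}b^{|k|-t}\big(Z_t(u)-1\big),\tag{14}
$$

which implies (13).

If $|k|>m$, choose $k''\le k$ componentwise with $|k''|=m$. Lemma 4(a) and (14) for $k''$ give

$$
\#(L_t\cap B_k)\le3^db^{|k|-m}\Big(1+3^d\mu(k)^{-2}b^{m-t}\big(Z_t(u)-1\big)\Big).
$$

Since $t\le m$, this again implies (13).

**Step 4: the error.** Inserting (13) into (6) gives

$$
S_p(u,b^t)\le b^{-t}Z_t(u)\,c_p^{\,d},\qquad
c_p=9(2b)^p\sum_{i\ge1}(i+1)^2(i+2)^2b^{-(p-1)i}.
$$

By (12), inequality (9) holds with $D_p=(b+1)c_p$.

**Step 5: computing the tables.** Fix $t<m$, a set $u$, candidate digits $y_u$, and $k$ with $|k|\le m$. Let $\widetilde L\subset L_t$ be the resulting candidate for $L_{t+1}$. It has index $b^{t+1}$ in $\mathbb Z^u$, and $\widetilde L\cap b\mathbb Z^u=bL_t$. Bases of these lattices and their duals are computable in time polynomial in $m$ and $r$. We compute $X_{t+1}(u,k)$ as follows.

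*Case $|k|\le t$.* List $\widetilde L\cap B_k$ by Lemma 4(b), and count the points outside $b\mathbb Z^u$. By (13), the list has at most $2\cdot9^d\mu(k)^{-2}Z_t(u)$ entries.

*Case $|k|>t$.* Here

$$
X_{t+1}(u,k)=b^{t+1-|k|}\Big(\sum_{h\in\widetilde L}K_k(h)-\sum_{h\in bL_t}K_k(h)\Big).
$$

Evaluate both sums by (7), listing the dual points by Lemma 4(b). Both lattices are contained in $L_t$ and have index at most $b^{t+d}$ in $\mathbb Z^u$. By (8) and (13), each list has at most

$$
(72b)^db^{t-|k|}\#(L_t\cap B_k)\le2(648b)^d\mu(k)^{-2}Z_t(u)
$$

entries.

These bounds involve only the lattice $L_t$ already constructed. They therefore hold for every candidate $y_u$, including the rejected ones.

All arithmetic is exact. The dual lattices lie in $b^{-m}\mathbb Z^u$, so the table entries and their conditional averages have the common denominator $(3b^{m+2}(m+2)!)^r$. All numbers thus have length polynomial in $m$, $r$ and $\log(4sW)$.

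Pad $k$ with zeros to length $r$. For $|k|\le m$, the arithmetic–geometric mean inequality gives $\mu(k)^{-1}\le(2+m/r)^{2r}$. Since $\sum_k\mu(k)=1$,

$$
\sum_{|k|\le m}\mu(k)^{-2}\le(2+m/r)^{6r}.
$$

Also $\sum_uZ_t(u)\le(b+1)W$, by (12) and $\omega_u\ge1$. Summing the costs over $t,u,y_u,k$ gives

$$
2^{O(r)}\,W\,(2+m/r)^{6r}\,\big(mr\log(4sW)\big)^{O(1)}.
$$

Since $(2+m/r)^r\ge\max(2^r,m)$, this is bounded by (10). ∎

## 5. Proof of Theorem 1

Let $1\le\sigma<\alpha$ and $p=\alpha/\sigma$, so that $S_\alpha\le S_p^\sigma$. Use (9) for $u\in\mathcal U$, and the trivial bound $S_\alpha(u,q)\le(2\zeta(\alpha))^{|u|}$ for the other nonempty $u\subseteq[s]$. For arbitrary weights we obtain

$$
e_{b^t}^2(z)\le\Big(\frac W{b^t}\Big)^\sigma\max_{u\in\mathcal U}\gamma_u\Big(\frac{D_p^{|u|}}{\omega_u}\Big)^\sigma
+\sum_{u\notin\mathcal U}\gamma_u\big(2\zeta(\alpha)\big)^{|u|}.\tag{15}
$$

**(a)** Apply Proposition 6 in dimension $\min(s,T)$ with

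$$
\mathcal U=\{\emptyset\ne u\subseteq[s]:J_u\le T\},\qquad\omega_u=\lceil T/J_u\rceil,\qquad r=\max_{u\in\mathcal U}|u|.
$$

A depth-first search that adds elements in increasing order lists $\mathcal U$ in time $|\mathcal U|\log^{O(1)}(4T)$. For every $\varepsilon>0$,

$$
W\le2T\sum_{u\in\mathcal U}J_u^{-1}\le2T^{1+\varepsilon}\prod_{j\ge1}(1+j^{-1-\varepsilon})=O_\varepsilon(T^{1+\varepsilon}).
$$

Since $r!\le T$, we have $\xi^r=O_{\xi,\varepsilon}(T^\varepsilon)$ for every fixed $\xi$. Choose $\xi$ with $(2+x)^C\le\xi b^{\varepsilon x}$ for all $x\ge0$. Then

$$
(2+m/r)^{Cr}\le\xi^rN^\varepsilon=O_\varepsilon\big((TN)^\varepsilon\big).\tag{16}
$$

After renaming $\varepsilon$, (10) gives the stated running time.

Now assume (3) and $\sigma<a$. The maximum in (15) is at most

$$
T^{-\sigma}\sup_u\prod_{j\in u}\big(AD_p^\sigma j^{\sigma-a}\big)=O(T^{-\sigma}),
$$

because only finitely many of the factors exceed $1$. The first term of (15) is therefore $O(T^{\sigma\varepsilon}b^{-\sigma t})$.

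For $0<\varepsilon<a-1$, the second term is at most

$$
\sum_{J_u>T}\big(2\zeta(\alpha)A\big)^{|u|}J_u^{-a}
\le T^{1-a+\varepsilon}\prod_{j\ge1}\big(1+2\zeta(\alpha)Aj^{-1-\varepsilon}\big).
$$

The product converges, which proves (a).

**(b)** For the upper bound, take $T\asymp N^{\kappa/(a-1)}$ in (a) and let $\sigma$ approach $\min(\alpha,a)$.

For the lower bound, suppose that for a given $N$ an algorithm takes at most $n$ steps in every dimension. It then lists at most $n$ nonzero components. In dimension $s=2n$ at least $n$ components vanish. Each vanishing $z_j$ contributes $2\zeta(\alpha)j^{-a}\ge2(2n)^{-a}$ to $e_N^2$, through $u=\{j\}$. Hence $e_N^2\ge(2n)^{1-a}$. The required accuracy forces $n\ge N^{\kappa/(a-1)-o(1)}$.

**(c)** Let $\mathcal U$ consist of all nonempty subsets of $[s]$, with $\omega_u=1$ and $r=s$. For fixed $s$, the bound (10) is polynomial in $m$. By (15), $e_N^2=O(N^{-\sigma})$ for every $\sigma<\alpha$. ∎

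**Reduced vectors.** The form $(b^{w_j}z_j)_j$ has other uses, such as fast matrix products [17]. Assume (3), and let $w_j=\lfloor c\log_bj\rfloor$ with $0\le c\le a/\alpha-1$, which is the range covered by (2). Take $z$ from Theorem 1(a), with $T\asymp N^{\alpha/(a-1)}$.

The injection $h\mapsto(b^{w_j}h_j)_j$ shows that replacing $z$ by $(b^{w_j}z_j)_j$ multiplies $S_\alpha(u,N)$ by at most $J_u^{c\alpha}$. So the estimate for $u\in\mathcal U$ applies with $a-c\alpha\ge\alpha$ in place of $a$. The estimate for $u\notin\mathcal U$ is unchanged. Near-optimal reduced vectors can thus also be constructed in time $N^{\alpha/(a-1)+o(1)}$.

**General weights.** Let $a>1$, and suppose that $\sum_u\gamma_u^{1/a}\xi^{|u|}<\infty$ for every $\xi>0$, the sum being over all finite $u\subset\mathbb N$. Let $1\le\sigma<\alpha$ with $\sigma\le a$, and put $p=\alpha/\sigma$. Suppose we are given the list

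$$
\mathcal U=\{\emptyset\ne u\subseteq[s]:\gamma_u\ge T^{-a}\},\qquad\omega_u=\big\lceil T\gamma_u^{1/a}D_p^{|u|}\big\rceil,
$$

with its coordinates relabelled consecutively. Then $W=O(T)$, and $\xi^r=O_\xi(T)$ for every $\xi$. Applying the latter to $\xi^{1/\varepsilon}$ shows that (16) still holds. The maximum in (15) is $O(T^{-\sigma})$, and $\gamma_u\le T^{1-a}\gamma_u^{1/a}$ for $u\notin\mathcal U$. We obtain

$$
e_N^2=O(N^{-\sigma}+T^{1-a})
$$

in time $O(T^{1+\varepsilon}N^\varepsilon)$, uniformly in $s$.

This covers the product and order dependent weights $\gamma_u=(|u|!)^\nu\prod_{j\in u}\gamma_j$ with $0\le\nu<a$ and $G=\sum_j\gamma_j^{1/a}<\infty$. For these the required sum is at most $\sum_d(d!)^{\nu/a-1}(\xi G)^d<\infty$.

## 6. Proof of Theorem 2

The averaging step below is standard; compare [1, 5]. The gain comes from estimating each increment of the error separately.

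Let $p=\alpha/\sigma$, let $M$ be a power of $b$, and let $c\in\mathbb Z$. With $\varphi$ denoting Euler's function, we claim that

$$
\frac1{\varphi(M)}\sum_{y\in(\mathbb Z/M)^\times}\ \sum_{\substack{h\ne0\\hy\equiv c\ (M)}}|h|^{-p}
\le\frac{2\zeta(p)}{\varphi(M)}\le\frac{4\zeta(p)}M.\tag{17}
$$

If $M\mid c$, the left side equals $2\zeta(p)M^{-p}$. Otherwise let $b^v=\gcd(c,M)<M$. Only those $h$ with $\gcd(h,M)=b^v$ occur, each for at most $b^v$ values of $y$. The double sum is then at most $b^v\cdot2\zeta(p)b^{-pv}\le2\zeta(p)$. This proves (17).

Write $e_N^2=\sum_j\theta_j$, where $\theta_j=\sum_{\max u=j}\gamma_uS_\alpha(u,N)$. The choice $z_j=b^{w_j}y$ minimizes $\theta_j$ over the units $y$ modulo $M_j$. This also holds for $j=1$, where all units give the same value. Hence $\theta_j^{1/\sigma}$ is at most the average over $y$ of

$$
\sum_{\max u=j}\gamma_u^{1/\sigma}S_p(u,N).
$$

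Fix $u$ and the entries $h_i$ with $i\in u\setminus\{j\}$. The congruence $h\cdot z_u\equiv0\pmod N$ is then either insoluble or of the form $h_jy\equiv c\pmod{M_j}$. Apply (17) and sum over the entries $h_i$. This gives $\theta_j^{1/\sigma}\le E_j$, which proves (4).

For product weights with $\sum_j\gamma_j^{1/\sigma}<\infty$,

$$
E_j\le\frac{4\zeta(p)\gamma_j^{1/\sigma}}{M_j}\prod_{i\ge1}\big(1+2\zeta(p)\gamma_i^{1/\sigma}\big).
$$

Put $G_k=\sum_{j:\,w_j\ge k}\gamma_j$. Grouping the indices by $k=\min(w_j,m)$ gives

$$
2\zeta(\alpha)G_m\le\sup_se_N^2\le C\sum_j\gamma_jM_j^{-\sigma}\le C\sum_{k=0}^mb^{-\sigma(m-k)}G_k.
$$

The first inequality uses only that $z_j\equiv0\pmod N$ when $w_j\ge m$, so it holds for every construction with $b^{w_j}\mid z_j$. It gives necessity in (5). The last expression gives sufficiency, since $\kappa<\sigma$. ∎

## 7. Proof of Theorem 3

We use Hermite's simultaneous approximations to exponentials, with the classical determinant argument of Hermite and Mahler. Varying the degrees to obtain a bound of product type is an idea of Baker [18]. We evaluate the approximations at an integer that is small $b$-adically.

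Index the coordinates by $0,\dots,s-1$ and put $P=b^{n+1}$. The $b$-adic valuation of $i!$ is at most $i$, so that of $P^i/i!$ is at least $ni$. The $b$-adic exponential $\exp(jP)$ therefore converges for every integer $j\ge0$, and equals $\exp(P)^j$. Since $n^2\ge m$,

$$
g^j\equiv\sum_{l<n}\frac{(jP)^l}{l!}\pmod N.\tag{18}
$$

Let $h\ne0$ satisfy $\sum_jh_jg^j\equiv0\pmod N$. Let $u$ be its support, $d=|u|$, and $E=b^{3n}(n+s)^n$.

**Claim.** If $n_j$, $j\in u$, are positive integers with sum $n$, then $E|h_j|\ge P^{n_j}$ for some $j\in u$.

*Proof of the claim.* For $i\in u$ define the integer polynomials

$$
F_i(t)=\frac1{t-i}\prod_{j\in u}(t-j)^{n_j},\qquad
Q_i(t,x)=\sum_{l=0}^{n-1}x^{n-1-l}F_i^{(l)}(t).
$$

Since $\deg F_i=n-1$, we have $\partial_tQ_i=xQ_i-x^nF_i$. Hence $\partial_t^lQ_i\equiv x^lQ_i$ modulo $x^n\mathbb Z[t,x]$. Taylor's formula gives, for integers $j$,

$$
Q_i(j,x)-Q_i(0,x)\sum_{l<n}\frac{(jx)^l}{l!}\ \in\ \frac{x^n}{(n-1)!}\,\mathbb Z[x].\tag{19}
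$$

The valuation of $P^n/(n-1)!$ is at least $n^2\ge m$. So (18) and (19) give $Q_i(j,P)\equiv g^jQ_i(0,P)\pmod N$, and therefore

$$
\sum_{j\in u}h_jQ_i(j,P)\equiv0\pmod N\qquad(i\in u).\tag{20}
$$

We show that one of the integers in (20) is nonzero. Let $\Delta(x)=\det(Q_i(j,x))_{i,j\in u}$. At $j\in u$ the polynomial $F_i$ vanishes to order exactly $n_j-\delta_{ij}$. Hence

$$
\deg_xQ_i(j,x)=n-1-n_j+\delta_{ij}.
$$

The diagonal product in $\Delta$ has degree $n(d-1)$, and every other product has smaller degree. Thus $\deg\Delta=n(d-1)$.

By (19), $Q_i(j,x)\equiv e^{jx}Q_i(0,x)$ modulo $x^n$ in $\mathbb Q[[x]]$. Fix $j_0\in u$, and subtract $e^{(j-j_0)x}$ times column $j_0$ from each other column $j$. This shows that $x^{n(d-1)}$ divides $\Delta$. So $\Delta$ is a nonzero monomial, and $\Delta(P)\ne0$. For some $i$, the integer in (20) is therefore nonzero, and so has absolute value at least $N$.

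The polynomial $F_i$ has $n-1$ monic linear factors, each of absolute value at most $s$ at $j$. Hence $|F_i^{(l)}(j)|\le\binom{n-1}{l}n^ls^{n-1-l}$, and

$$
|Q_i(j,P)|\le(n+s)^{n-1}P^{n-n_j}.
$$

Since $m>(n-1)^2$, we have $P^n\le b^{3n}N$. It follows that

$$
N\le(n+s)^{n-1}P^n\sum_{j\in u}|h_j|P^{-n_j}\le NE\max_{j\in u}|h_j|P^{-n_j},
$$

which proves the claim.

For $j\in u$, let $\nu_j\ge1$ be the least integer with $P^{\nu_j}>E|h_j|$. If $\sum_j\nu_j\le n$, we could increase the $\nu_j$ until their sum is $n$, contradicting the claim. Hence

$$
N\le P^n<\prod_{j\in u}P^{\nu_j}\le(PE)^d\prod_{j\in u}|h_j|.
$$

As $PE\le(b^5(n+s))^n$, the bound on $\rho$ follows. For fixed $s$ it gives $\rho\ge N^{1-o(1)}$.

It remains to bound the error. For any nonempty coordinate set $u$, let $\Lambda=\{h\in\mathbb Z^u:h\cdot z_u\equiv0\ (N)\}$. If $b^{|k|}\le\rho$, then $\Lambda\cap B_k=\{0\}$. Otherwise choose $k'\le k$ with $\rho/b<b^{|k'|}\le\rho$. Lemma 4(a) then gives $\#(\Lambda\cap B_k)\le3^{|u|}b^{|k|+1}/\rho$.

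By (6), $S_p(u,N)=O_{p,s}(1/\rho)$ for every $p>1$. Taking $p=\alpha/\sigma$ gives $e_N^2=O(\rho^{-\sigma})$ for every $1\le\sigma<\alpha$. The rules are therefore near-optimal. ∎
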